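\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]
\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bZ{\mathbb Z}
\def\Dl{\Delta}\def\nb{\nabla}\def\sg{\sigma}\def\Gm{\Gamma}\def\lm{\lambda}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\title{\large\bf MURASUGI SUMMANDS, LOG-CONCAVITY\\
AND ZEROS OF THE ALEXANDER POLYNOMIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove that the Alexander polynomial of an alternating link is log-concave
whenever the special Murasugi summands of one of the two signs have genus
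zero, for instance when the negative crossings come in reverse clasps. The
other summands, and the lengths of the Murasugi sums, are arbitrary. For these
links this settles the conjectures of Fox, Stoimenow and Hirasawa--Murasugi.

We then bound the arguments of the zeros of the Alexander polynomial of every
alternating or positive link in terms of its summands. This gives
log-concavity for a second class of alternating links, defined by a valence
condition, and Hoste's inequality for a class containing both. It also gives
Stoimenow's conjecture on the Conway polynomial for a class of positive links
extending the special alternating ones.

{\parskip0pt\tableofcontents}

\section{Introduction}

By the work of Crowell \cite{Cr} and Murasugi \cite{Mu1}, the Alexander
polynomial of a non-split alternating link $L$ has the form
\[
\Dl_L(t)\,=\,\pm\, t^{-r/2}\sum_{k=0}^r(-1)^ka_kt^k\,,\qquad a_k=a_{r-k}>0\,.
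\]
Fox \cite{Fox} conjectured that the sequence $(a_k)$ is \emph{trapezoidal}:
\[
a_0<\dots<a_n=\dots=a_{r-n}>\dots>a_r\,.
\]
We call $r-2n$ the \emph{width} of the sequence. Hirasawa and Murasugi
\cite{HM} conjectured that the width is at most $|\sg(L)|$, where $\sg$ is the
signature; see also \cite{St2}. Stoimenow \cite{St1} made a
\emph{log-concavity conjecture} in two parts. The first asks for
$a_k^2\ge a_{k-1}a_{k+1}$, and implies Fox's conjecture. The second asks for
the strict form of this inequality for the coefficients of the Conway
polynomial $\nb(z)$ of a positive link, read as a polynomial in $z^2$.
Finally, Hoste conjectured that the zeros of $\Dl_K$ for an alternating knot
$K$ have real part greater than $-1$. This holds for 2-bridge knots \cite{Is},
but not in general \cite{HIS}.

Stoimenow \cite{St2} verified these statements for knots up to genus $4$,
using his classification of generators and a long computation. Results in all
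genera have mostly come from the decomposition of an alternating link as a
Murasugi sum of special alternating links. For a single summand,
log-concavity of $\Dl$ was proved by Hafner--M\'esz\'aros--Vidinas \cite{HMV},
and extended to Eulerian digraphs by Gao--Yuan \cite{GY}; see also \cite{KMP}.
When all Murasugi sums have length at most $2$, the conjectures of Fox and
Hirasawa--Murasugi were proved by Azarpendar--Juh\'asz--K\'alm\'an \cite{AJK};
the arborescent case of Fox's conjecture goes back to \cite{Mu3}. Longer sums
have been treated in particular families, such as closed 3-braids \cite{3br}
and weaving links \cite{weav}, and in cases covered by Boninger's refinement of
$\Dl$ \cite{Bo}. For $\nb$, the known infinite family of unbounded genus is
that of the special alternating links \cite{St1}. A recent account of all
these problems is given in \cite{CFHKT}.

Our main result puts no restriction on the lengths of the sums, and none on
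the summands of one sign.

\begin{theorem}\label{thA}
Let $L$ have a connected alternating diagram, all of whose negative summands
have genus zero. Then $(a_k)$ is log-concave, and hence trapezoidal. Its width
is at most $\max(\sg(L),1)$, and in particular at most $|\sg(L)|$.
\end{theorem}

Here positive links have positive signature. By mirroring, the same
conclusions hold with the two signs interchanged (and $-\sg$ in place of
$\sg$). The hypothesis is satisfied if the negative crossings can be grouped
into reverse clasps. The class contains all special alternating links, and any
alternating diagram gives a member of it when we replace its negative crossings
by clasps (example \ref{exA}).

The proof writes $a_k$ as a number of arborescences in a union of \emph{two}
Eulerian digraphs, and then as a mixed volume of two polytopes.

Our second method allows summands of positive genus with both signs. The zeros
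of the Alexander polynomial of a special alternating link lie on the unit
circle. For a collection of summands, let its \emph{angle} $\theta\in[0,\pi)$
be the largest $|\arg t|$ of such a zero $t$ (and $0$ if there is none).

\begin{theorem}\label{thB}
Let $D$ be a connected diagram of $L$, and let $\Dl_L(t)=0$.
\begin{enumerate}
\item Let $D$ be alternating, and let $\theta_\pm$ be the angles of its
positive and of its negative summands. Then
$|\arg t|\le(\theta_++\theta_-)/2$ if $|t|\ne1$, and
$|\arg t|\le\max(\theta_+,\theta_-)$ if $|t|=1$.
\item Let $D$ be positive. Divide its summands into two classes, so that
adjacent summands lie in different classes, and let $\theta_0,\theta_1$ be
their angles. Then $|t|=1$ or $|\arg t|\ge\pi-(\theta_0+\theta_1)/2$.
\end{enumerate}
\end{theorem}

The angles can be estimated from the diagram. We assign to each summand a
\emph{cycle number} $d\ge2$ (definition \ref{dcy}). It equals $2$ exactly in
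genus zero. It is at most $d$ if, within the summand, the Seifert circles of
one of the two colours of the bipartite Seifert graph have valence at most $d$.

\begin{theorem}\label{thC}
Let $L$ have a connected alternating diagram, whose positive and negative
summands have cycle numbers at most $d_+$ and $d_-$ respectively.
\begin{enumerate}
\item If $d_+,d_-\le3$, then $(a_k)$ is log-concave, of width at most
$|\sg(L)|$.
\item If $1/d_++1/d_-\ge1/2$, then all zeros of $\Dl_L$ have real part greater
than $-1$.
\end{enumerate}
\end{theorem}

Part 2 applies to all links of theorem \ref{thA}. For positive links we can
also admit arbitrary summands at the ends of the decomposition. Call a summand
an \emph{end} if it has at most one neighbour, and is joined to it by a sum of
length at most $2$.

\begin{theorem}\label{thD}
Let $L$ have a connected positive diagram satisfying one of the following:
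\begin{enumerate}
\item every summand is an end or has cycle number at most $3$;
\item in one of the two classes all summands have genus zero, and in the other
all have cycle number at most $6$.
\end{enumerate}
Write $\nb_L(z)=z^{l}\sum_{k=0}^mc_kz^{2k}$ with $c_0c_m\neq0$. Then
$c_k^2>c_{k-1}c_{k+1}$ for $0<k<m$.
\end{theorem}

These results fall short of the full conjectures. Those of Fox,
Hirasawa--Murasugi and Stoimenow remain open in general. We indicate the
first cases not covered at the end of the paper.

\section{Preliminaries}

\subsection{Log-concave sequences}

For a polynomial $f=\sum f_kt^k$ let $\tau_k(f)=f_k^2-f_{k-1}f_{k+1}$. We call
$f$ \emph{log-concave} if its coefficients are non-negative, without internal
zeros, and all $\tau_k(f)\ge0$. It is \emph{strictly} log-concave if
$\tau_k(f)>0$ for $0\le k\le\deg f$. A symmetric log-concave sequence is
trapezoidal, because the quotients $f_{k+1}/f_k$ do not increase.

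If $f$ is log-concave, all $2\times2$ minors of the matrix $(f_{j-i})$ are
non-negative. So for log-concave $f$ and $g$ the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\tau_k(fg)\,\ge\,\sum_{i+j=k}\tau_i(f)\,\tau_j(g)\,.
\end{equation}
The following criterion is classical. We include the proof for the sake of the
equality case.

\begin{lemma}\label{lsec}
Let $f$ be a real polynomial with $f(0)>0$, all of whose zeros satisfy
$|\arg t|\ge2\pi/3$. Then $f$ is log-concave. It is strictly so, unless it is a
multiple of $1+at+a^2t^2$ for some $a>0$.
\end{lemma}

\begin{proof}
Up to a constant, $f$ is a product of factors $1+at$ and $1+pt+a^2t^2$ with
$p\ge a>0$. These are strictly log-concave, except when $p=a$, where
$\tau_1=0$ and $\tau_0,\tau_2>0$. Call such a factor exceptional. By
\eqref{CB}, a strictly log-concave polynomial of positive degree remains so
after multiplication by any of our factors. For a product of two exceptional
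factors, with parameters $a$ and $b$, we have $\tau_1=ab>0$, and symmetrically
$\tau_3>0$. The remaining $\tau_k$ are positive by \eqref{CB}. So only a single
exceptional factor fails to be strictly log-concave.
\end{proof}

\subsection{Digraphs}

Digraphs may have multiple arcs and loops. A digraph is \emph{Eulerian} if
in- and outdegree agree at every vertex. We do not require it to be connected.
Its \emph{Laplacian} is the bilinear form on functions on the vertices
\[
L(\phi,\psi)\,=\,\sum_{a\to b}\bigl(\phi(b)-\phi(a)\bigr)\,\psi(b)\,.
\]
For an Eulerian digraph, $L^T$ is the Laplacian of the reversed digraph, and
\begin{equation}\label{sym}
(L+L^T)(\phi,\phi)\,=\,\sum_{a\to b}\bigl(\phi(b)-\phi(a)\bigr)^2.
\end{equation}
We regard $L$ as a form on functions modulo constants. So $\det L$ means the
determinant after deleting the row and column of one vertex, the \emph{root}.
By the matrix-tree theorem it counts the \emph{arborescences}, that is, the
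spanning trees directed away from the root. If the arcs carry weights, each
arborescence is counted with the product of its weights.

\subsection{Murasugi summands}

Let $D\subset S^2$ be a connected oriented diagram with at least one crossing.
A Seifert circle is \emph{separating} if there are Seifert circles on both of
its sides. The separating circles cut $S^2$ into domains. The crossings in one
domain, together with the circles attached to them, form a special diagram
$D_i$, called a \emph{summand} of $D$. Two summands are \emph{adjacent} if they
share a separating circle. Adjacency makes the summands into a tree. The
\emph{length} of the sum along a separating circle is the number of maximal runs
of crossings attached to it from one given side.

If $D$ is alternating, all crossings of a summand have the same sign, and
adjacent summands have opposite signs.

Let $G_i$ be the Seifert graph of $D_i$, which is plane, connected and
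bipartite. Let $R_i$ be its set of faces. These are the regions of $D$ in the
$i$-th domain which are not discs bounded by a Seifert circle. At each crossing
of $D_i$ draw an arc from the region between the incoming strands to the region
between the outgoing ones. This gives a connected Eulerian digraph $\Gm_i$ on
$R_i$, dual to $G_i$. Let $L_i$ be its Laplacian.

\begin{defi}\label{dcy}
The \emph{cycle number} of $D_i$ is the least $d\ge2$ such that the arcs of
$\Gm_i$ can be partitioned into directed cycles of length at most $d$.
\end{defi}

The crossings of $D_i$ at one Seifert circle form a closed directed walk in
$\Gm_i$, and every crossing meets exactly one circle of either colour. This
gives the bound by valences stated in the introduction. A reverse clasp gives a
directed cycle of length $2$.

\subsection{The Seifert form}

Let $F$ be the canonical Seifert surface of $D$, and $F_i\subset F$ that of
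$D_i$. The \emph{genus} of $D_i$ is that of $F_i$. With real coefficients,
$H_1(F)=\bigoplus H_i$, where $H_i=H_1(F_i)$. We describe $H_i$ in two ways: as
the space of flows $\xi$ on $G_i$ (with edges oriented arbitrarily), and as the
space of functions $\phi$ on $R_i$ modulo constants. The function $\phi$
corresponds to the flow $\sum_\rho\phi(\rho)\,\partial\rho$, whose value on the
edge dual to $a\to b$ is $\pm(\phi(b)-\phi(a))$.

Let $V$ be the Seifert form, with sign chosen so that it is positive on the
positive Hopf band. Then
\[
\Dl(t)=\det(t^{1/2}V-t^{-1/2}V^T)=\nb(t^{1/2}-t^{-1/2})\,,
\]
the signature $\sg$ is that of $V+V^T$, and $V-V^T$ is the intersection form, up
to sign. We use the following description of the blocks $V_{ij}$ of $V$. It goes
back to Murasugi \cite{Mu2}; see \cite[remark 2.11 and proposition 2.12]{CFHKT}.

\begin{prop}\label{pV}
Let $D$ be alternating or positive.
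\begin{enumerate}
\item After possibly reversing all arcs of $\Gm_i$, we have $V_{ii}=L_i$ if
$D_i$ is positive, and $V_{ii}=-L_i$ if it is negative.
\item For $i\ne j$, at least one of $V_{ij}$ and $V_{ji}$ vanishes. Both vanish
unless $D_i$ and $D_j$ are adjacent.
\end{enumerate}
\end{prop}

Thus $D_i$ has genus zero if and only if $L_i=L_i^T$, that is, if its cycle
number is $2$. Since the summands form a tree, $V$ is block triangular in a
suitable order, and so $\det V\ne0$. For an alternating diagram let $H_\pm$ be
the sum of the $H_i$ of sign $\pm$, and $r_\pm=\dim H_\pm$. By \eqref{sym} the
form $V+V^T$ is positive definite on $H_+$ and negative definite on $H_-$. Hence
\begin{equation}\label{sig}
r=r_++r_-\,,\qquad\sg=r_+-r_-\,.
\end{equation}

We need the off-diagonal blocks explicitly. Let $D_i$ and $D_j$ share the circle
$C$, and let $e$ be a crossing of $D_j$ attached to $C$. Denote by
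$\rho(e,C)\in R_i$ the region on the other side of $C$ at the point where $e$ is
attached.

\begin{lemma}\label{lint}
The intersection number of $\phi\in H_i$ and $\xi\in H_j$ is
\[
\pm\sum_e\ \xi(e,C)\,\phi\bigl(\rho(e,C)\bigr)\,.
\]
Here $e$ runs over the crossings of $D_j$ at $C$, the number $\xi(e,C)$ is the
flow into $C$ along $e$, and the sign depends only on $C$.
\end{lemma}

\begin{proof}
The surfaces $F_i$ and $F_j$ meet in the disc bounded by $C$. The bands of $F_i$
cut $C$ into arcs, each lying on a region $\rho\in R_i$. In the disc, $\phi$ is
represented by these arcs, pushed slightly inward and taken with multiplicities
$\phi(\rho)$. They all run in the same direction, since the regions lie on the
same side of $C$. Represent $\xi$ by radii from the bands of $F_j$ to the centre.
The radius from $e$ meets only the arc of $\rho(e,C)$, and meets it once.
\end{proof}

\begin{rem}\label{rg}
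Every separating circle divides the tree of summands into two parts. Conjugate a
matrix with the block structure of $V+V^T$ by a scalar $\mu$ on one of these
parts. This multiplies the two off-diagonal blocks belonging to the circle by
$\mu$ and $\mu^{-1}$, and changes nothing else. So such rescalings can be made at
all circles independently, without affecting the determinant.
\end{rem}

\section{Arborescences and mixed volumes}

The following is the combinatorial part of theorem \ref{thA}. When $B$ is the
reverse of $A$, it is a theorem of Gao--Yuan \cite{GY}. They also use the
Alexandrov--Fenchel inequality, but with different polytopes. Our proof combines
the triangulation by complements of arborescences, due to K\'alm\'an--Murakami
\cite{KM} and T\'othm\'er\'esz \cite{To}, with the Cayley trick \cite{HRS}.

\begin{theorem}\label{thE}
Let the arc set $E$ of a connected digraph be the disjoint union of two sets $A$
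and $B$, each of which is Eulerian. Let $n_k$ be the number of arborescences with
a fixed root and exactly $k$ arcs in $A$. Then $\sum n_kt^k$ is log-concave.
\end{theorem}

\begin{proof}
We may assume that $A$ and $B$ are non-empty. For a function $p$ on the vertices
define $\delta p\in\bR^E$ by $\delta p(a\to b)=p(b)-p(a)$. Let $X$ be the
quotient of $\bR^E$ by the space of all $\delta p$, and $\pi:\bR^E\to X$ the
projection. Because $A$ and $B$ are Eulerian, the functionals
\[
\alpha(c)=\sum_{e\in A}c_e\,,\qquad\beta(c)=\sum_{e\in B}c_e
\]
vanish on all $\delta p$, and so are defined on $X$. Let
$X_0=\ker\alpha\cap\ker\beta$ and $N=\dim X_0$. We normalize volume in $X_0$, and
in its translates, by the lattice $X_0\cap\pi(\bZ^E)$.

Let $P$ and $Q$ be the convex hulls of the images of the unit vectors of $A$ and
of $B$. They lie in translates of $X_0$. For $\lm,\mu>0$, the slice of the cone
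$\mathcal C=\pi(\bR_{\ge0}^E)$ at $\alpha=\lm$, $\beta=\mu$ is $\lm P+\mu Q$.

For an arborescence $Y$ let $\mathcal C_Y=\pi(\bR_{\ge0}^{E\setminus Y})$. Since
$Y$ is a spanning tree, $\pi$ maps $\bR^{E\setminus Y}$ isomorphically onto $X$,
and $\bZ^{E\setminus Y}$ onto $\pi(\bZ^E)$. We claim that the cones
$\mathcal C_Y$ cover $\mathcal C$ and have disjoint interiors.

The digraph is strongly connected, being connected and Eulerian. Given $c\ge0$,
let $p$ be the distance from the root for the arc lengths $c_e$. Then
$c-\delta p$ is non-negative, and vanishes on an arborescence of shortest paths.
So the cones cover $\mathcal C$.

Next let $c$ vanish on $Y$ and be positive elsewhere. Let $c'=c-\delta p\ge0$
vanish on $Y'$, where $p=0$ at the root. Along $Y$ we have $\delta p\le0$, so
$p\le0$. Along $Y'$ we have $\delta p\ge0$, so $p\ge0$. Hence $c=c'$ and $Y=Y'$.
This proves the claim.

Both $A$ and $B$ contain a directed cycle, so that
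\[
i(Y)=|A\setminus Y|-1\quad\text{and}\quad j(Y)=|B\setminus Y|-1
\]
are non-negative, with $i(Y)+j(Y)=N$. The slice of $\mathcal C_Y$ is a product of
two standard simplices of these dimensions, dilated by $\lm$ and $\mu$. Therefore
\[
\operatorname{vol}(\lm P+\mu Q)\,=\,
\sum_Y\frac{\lm^{i(Y)}\,\mu^{j(Y)}}{i(Y)!\;j(Y)!}\,.
\]
Let $v_i$ be the mixed volume of $i$ copies of $P$ and $N-i$ copies of $Q$. By
definition the left-hand side is $\sum_i\binom Niv_i\lm^i\mu^{N-i}$. We obtain
\[
n_{|A|-1-i}\,=\,N!\,v_i\qquad(0\le i\le N)\,,
\]
and all other $n_k$ vanish. The Alexandrov--Fenchel inequality
\cite[theorem 7.3.1]{Sch} gives $v_i^2\ge v_{i-1}v_{i+1}$. Finally, as
$\dim(P+Q)=N$, we have $v_i>0$ exactly if $i\le\dim P$ and $N-i\le\dim Q$
\cite[theorem 5.1.8]{Sch}. So there are no internal zeros.
\end{proof}

\section{Alternating links with summands of genus zero}

Throughout this section $D$ is a connected alternating diagram whose negative
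summands have genus zero. Let $E_-$ be its set of negative crossings, and
$c_-=|E_-|$.

\subsection{A formula on the checkerboard graph}

Define a graph $T$ as follows. Its vertices are the regions in $R_i$ for all
positive summands $D_i$, and the non-separating Seifert circles of the negative
summands. Each positive crossing gives the arc it has in $\Gm_i$. Each negative
crossing $e$ gives an undirected edge. Its end at a Seifert circle $C$ is the
vertex $C$ if $C$ is non-separating, and $\rho(e,C)$ otherwise. This is one of
the two checkerboard graphs of $D$; in particular it is connected.

Let $L$ be the Laplacian of the arcs of $T$. For a function $\phi$ on the
vertices of $T$, let $\delta\phi\in\bR^{E_-}$ be the vector of its differences
along the undirected edges, oriented as in the Seifert graph. Put
$W(\phi,\psi)=\langle\delta\phi,\delta\psi\rangle$ and
\[
\Lambda(t)\,=\,tL+L^T+\gamma\,W\,,\qquad\text{where}\quad
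\gamma=\frac{2t}{1+t}\,.
\]
We write $\doteq$ for equality up to a factor $\kappa t^n$, with a non-zero real
constant $\kappa$.

\begin{prop}\label{pT}
We have \ $\sum a_kt^k\ \doteq\ (1+t)^{c_-}\det\Lambda(t)$.
\end{prop}

\begin{proof}
The left-hand side is $\pm\det(tV+V^T)$. Let $G_-$ be the disjoint union of the
Seifert graphs of the negative summands. Regard $H_-\subset\bR^{E_-}$ as the
space of flows on $G_-$, and choose an orthonormal basis in it. Let $\Pi$ be the
orthogonal projection of $\bR^{E_-}$ onto $H_-$.

Since the negative summands have genus zero, $V$ is symmetric on $H_-$. By
\eqref{sym} its matrix there is $-\frac12I$.

Now use proposition \ref{pV} and lemma \ref{lint}. By remark \ref{rg}, applied
with $\mu=\pm1$ or $\pm t^{\pm1}$, we may assume that at each separating circle
the sign in the lemma is $+$, and that the factor $t$ stands in the rows of the
positive summand. So
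\[
\det(tV+V^T)\ \doteq\ \det\begin{pmatrix}tL+L^T&tK\\[1mm]
K^T&-\frac{1+t}2I\end{pmatrix},\qquad
K(\phi,\xi)=\langle\delta\phi,\xi\rangle\,.
\]
In the formula for $K$ we extend $\phi$ arbitrarily to the non-separating
circles. They do not contribute, since $\xi$ is a flow. Eliminating the second
block gives
\begin{equation}\label{s1}
\det(tV+V^T)\ \doteq\ (1+t)^{r_-}\,
\det\nolimits_{H_+}\bigl(tL+L^T+\gamma\,W'\bigr)\,,
\end{equation}
where $W'=KK^T$ is the symmetric form with $W'(\phi,\phi)=|\Pi\,\delta\phi|^2$.

We compare this with $\det\Lambda$. Let $Z$ be the space of functions on the
vertices of $T$, modulo constants, which are constant on each $R_i$. The quotient
of all functions by $Z$ is $H_+$, and both $L$ and $L^T$ annihilate $Z$. As $T$
is connected, $\delta$ is injective on $Z$.

We claim that $\delta Z=H_-^\perp$. The space $H_-^\perp$ consists of the
coboundaries of functions on the vertices of $G_-$. The elements of $Z$
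correspond to those functions which take a common value on all separating circles
of each positive summand. Any function on $G_-$ can be brought into this form by
adding a constant on each component: proceed outward from a root in the tree of
summands. This proves the claim, and shows that $\dim Z=c_--r_-$.

On $Z$ the form $\Lambda$ equals $\gamma W$, and $W$ is positive definite there.
The Schur complement of $W$ with respect to $Z$ is the quadratic form
\[
\phi\ \longmapsto\ \min_{\zeta\in Z}|\delta\phi+\delta\zeta|^2\,=\,
|\Pi\,\delta\phi|^2\,=\,W'(\phi,\phi)\,.
\]
Therefore
\[
\det\Lambda\ \doteq\ \gamma^{\,c_--r_-}\,
\det\nolimits_{H_+}\bigl(tL+L^T+\gamma\,W'\bigr)\,.
\]
Since $\gamma\doteq(1+t)^{-1}$, comparison with \eqref{s1} gives the assertion.
\end{proof}

\subsection{Log-concavity and the width}

The point of proposition \ref{pT} is that $\gamma$ is the conductance of two
conductances $2t$ and $2$ in series.

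\begin{proof}[Proof of theorem \ref{thA}]
We build a digraph $\hat T$ with arc set $A\sqcup B$. Put the arcs of $T$ into
$A$, and their reverses into $B$. Bisect each undirected edge $uv$ of $T$ by a
new vertex $m$. Put two arcs $u\to m$ and two arcs $m\to u$ into $A$. Put two
arcs $m\to v$ and two arcs $v\to m$ into $B$. Both $A$ and $B$ are Eulerian, and
$\hat T$ is connected.

Give the arcs of $A$ weight $t$ and those of $B$ weight $1$. In the Laplacian of
$\hat T$, the vertex $m$ has diagonal entry $2(1+t)$. Its elimination leaves an
undirected edge $uv$ of weight $4t/(2+2t)=\gamma$. So the determinant of this
Laplacian is $\bigl(2(1+t)\bigr)^{c_-}\det\Lambda$. By proposition \ref{pT} and
the matrix-tree theorem,
\[
\sum a_kt^k\ \doteq\ \sum n_kt^k\,.
\]
Theorem \ref{thE} now shows that $(a_k)$ is log-concave.

It remains to estimate the width. The form $W$ is a sum of forms of rank one, one
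for each undirected edge. Expanding the determinant in these, we find
\begin{equation}\label{exp}
(1+t)^{c_-}\det\Lambda\,=\,
\sum_\Phi\,(2t)^{|\Phi|}\,(1+t)^{c_--|\Phi|}\,P_\Phi(t)\,.
\end{equation}
Here $\Phi$ runs over the forests in $T$ made of undirected edges, and $P_\Phi$
is $\det(tL+L^T)$ for the Eulerian digraph formed by the arcs of $T/\Phi$. (A
reduction to Eulerian digraphs also underlies the results of \cite{Bo}.)

The matrix $\Lambda$ has size $r_++c_--r_-$, which is $\sg+c_-$ by \eqref{sig}.
If the digraph of $\Phi$ is disconnected, then $P_\Phi=0$. Otherwise $P_\Phi$ is
symmetric of degree $\sg+c_--|\Phi|$, and log-concave by theorem \ref{thE}. So
all non-zero terms in \eqref{exp} are trapezoidal, and they have the same centre
$(\sg+2c_-)/2$. The width of their sum is then at most the width of any one of
them.

Take any non-zero term. The width of $P_\Phi$ is at most its degree
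$\sg+c_--|\Phi|$. Multiplying a trapezoidal polynomial by $1+t$ lowers a positive
width by $1$, and turns width $0$ into width $1$. So the term has width at most
$\max(\sg,1)$. Finally, the width of $(a_k)$ has the parity of $r$, and hence of
$\sg$. It is therefore at most $|\sg|$.
\end{proof}

\subsection{Examples}

\begin{exam}\label{exA}
Take any connected plane graph, and in it any set $P$ of edges having even
valence at every vertex. Bisect all other edges, and form the alternating
diagram with this checkerboard graph.

An orientation of a diagram distinguishes at each crossing two opposite corners,
those between the incoming and between the outgoing strands. A choice of opposite
corners comes from an orientation exactly if each region receives an even number
of them. Here choose the corners in the vertices for the edges of $P$, and the
corners in the faces for all other edges. The parity condition holds. After
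possibly mirroring, the crossings in $P$ are positive, and the others form
negative reverse clasps. So theorem \ref{thA} applies.

In particular, we can start with any alternating diagram, and take for $P$ its
positive crossings.
\end{exam}

\begin{exam}
Take the wheel with $n\ge2$ spokes, and let $P$ be its rim. The link is a
Murasugi sum of length $n$ of the $(2,n)$-torus link and a pretzel link of genus
zero. Diagonalizing the circulant matrix in proposition \ref{pT} gives
\[
\sum a_kt^k\ \doteq\prod_{\omega^n=1,\ \omega\ne1}
\Bigl((1+t)\bigl(t(1-\omega)+1-\bar\omega\bigr)+t\Bigr)\,.
\]
For $n=2$ and $3$ we obtain the sequences $(2,5,2)$ and $(3,12,19,12,3)$, those
of the knots $6_1$ and $9_{41}$.
\end{exam}

\section{Zeros of the Alexander polynomial}

\subsection{Proof of the angle estimates}

When all angles vanish, theorem \ref{thB} says that the zeros are real and
positive in the alternating case, and real or of norm $1$ in the positive case.
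Statements of this kind for plumbings of bands are due to Hirasawa--Murasugi
\cite{HM} and A'Campo \cite{AC}. We extend the underlying argument with definite
forms so as to allow for a skew-symmetric part.

Since $\Dl(t^{-1})=\pm\Dl(t)$, we may assume that $|t|\ge1$. Write
\[
t^{1/2}=e^{a+ib}\,,\qquad x=\sinh(a+ib)\,,\qquad y=\cosh(a+ib)\,,
\]
with $a\ge0$ and $|b|\le\pi/2$. Then $|\arg t|=2|b|$, and the Conway variable is
$z=2x$. For a summand $D_j$ let $S_j=L_j+L_j^T$, $J_j=L_j-L_j^T$, and
\[
A_j\,=\,t^{1/2}L_j-t^{-1/2}L_j^T\,=\,xS_j+yJ_j\,.
\]
By proposition \ref{pV} and remark \ref{rg}, the factors $t^{\pm1/2}$ can be
removed from the off-diagonal blocks of $t^{1/2}V-t^{-1/2}V^T$. Thus
\begin{equation}\label{nf}
\Dl(t)\,=\,\det\Bigl(\,\bigoplus_j\varepsilon_jA_j\,+\,\Omega\Bigr)\,.
\end{equation}
Here $\varepsilon_j$ is the sign of $D_j$, and $\Omega$ is a real skew-symmetric
matrix, independent of $t$, whose only non-zero blocks join adjacent summands.

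The form $S_j$ is positive definite, so $S_j^{-1}J_j$ has imaginary eigenvalues
$i\lm$. They correspond to the zeros $t=e^{-2i\arctan\lm}$ of $\det A_j$. So for a
collection of summands of angle $\theta$, and complex vectors $v_j$, we have
\begin{equation}\label{nr}
\sum_jv_j^*A_jv_j\,=\,s\,(x+iy\tan\alpha)\,,\qquad
s\ge0\,,\quad|\alpha|\le\theta/2\,,
\end{equation}
where $s=0$ only if all $v_j$ vanish.

\begin{proof}[Proof of theorem \ref{thB}]
Let $v\ne0$ lie in the kernel of the matrix in \eqref{nf}. In both cases the
summands fall into two classes, with no adjacency inside a class. Split
$v=(v',v'')$ accordingly, and let
\[
q'=s'(x+iy\tan\alpha')\,,\qquad q''=s''(x+iy\tan\alpha'')
\]
be the sums \eqref{nr} for the two classes. Put $\kappa=v'^*\Omega v''$, so that
$v''^*\Omega v'=-\bar\kappa$. Pair the kernel equation with $v'$ and with $v''$.
This gives $\varepsilon'q'+\kappa=0$ and $\varepsilon''q''-\bar\kappa=0$, where
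$\varepsilon',\varepsilon''$ are the signs of the classes. Hence
\begin{equation}\label{bal}
q'=\overline{q''}\quad\text{if $D$ is alternating},\qquad
q'=-\overline{q''}\quad\text{if $D$ is positive}.
\end{equation}

First let $a>0$. The real-linear bijection of $\bC$
\[
\zeta\ \longmapsto\ \frac{\re\zeta}{\sinh a}+i\,\frac{\im\zeta}{\cosh a}
\]
commutes with conjugation. It sends $x$ to $e^{ib}$ and $iy$ to $ie^{ib}$. So it
sends $q'$ to $(s'/\cos\alpha')\,e^{i(b+\alpha')}$, and likewise for $q''$. By
\eqref{bal} both $s'$ and $s''$ are non-zero. Moreover, $2b+\alpha'+\alpha''$ is
congruent modulo $2\pi$ to $0$ in the alternating case, and to $\pi$ in the
positive case. Its absolute value is less than $2\pi$. So it equals $0$,
respectively $\pm\pi$. This gives both estimates for $|t|\ne1$.

Now let $a=0$, and $D$ be alternating. Then \eqref{bal} reads
\[
s'\,\frac{\sin(b+\alpha')}{\cos\alpha'}+
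s''\,\frac{\sin(b+\alpha'')}{\cos\alpha''}\,=\,0\,.
\]
If $2|b|>\max(\theta_+,\theta_-)$, both sines have the sign of $b$. Then
$s'=s''=0$, a contradiction.
\end{proof}

\subsection{The conjectures of Fox and Hoste}

\begin{lemma}\label{lval}
A summand of cycle number at most $d$ has angle at most $\pi-2\pi/d$.
\end{lemma}

\begin{proof}
The Laplacian of a directed $n$-cycle is a normal matrix with eigenvalues
$1-e^{2\pi ik/n}$. So for $n\ge2$ its forms $S$ and $J$ satisfy
$|v^*Jv|\le\cot(\pi/n)\,v^*Sv$. Loops contribute nothing. Summing over the cycles
of a partition, we find $|v^*J_jv|\le\cot(\pi/d)\,v^*S_jv$. This means that
$\tan(\theta/2)\le\cot(\pi/d)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thC}]
In part 1 we have $\theta_\pm\le\pi/3$. By theorem \ref{thB} all zeros of $\Dl$
have $|\arg t|\le\pi/3$. The zeros of $\sum a_kt^k$ are their negatives, so lemma
\ref{lsec} applies. If $(a_k)$ is strictly log-concave, its width is at most $1$,
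and by parity at most $|\sg|$. Otherwise $r=2$ and the zeros are not real. Then
$r_+=r_-=1$ is impossible, as it would give $\theta_\pm=0$. So $|\sg|=2$, and the
estimate holds again.

In part 2 we have $\theta_++\theta_-\le\pi$. The zeros off the unit circle then
have non-negative real part. Those on the circle differ from $-1$, because
$\theta_\pm<\pi$.
\end{proof}

\subsection{The Conway polynomial of positive links}

\begin{proof}[Proof of theorem \ref{thD}]
We show that $\nb(z)\ne0$ for $z\ne0$ with $|\arg z|\le\pi/3$. Then all zeros of
$\sum c_ku^k$ have $|\arg u|>2\pi/3$, and lemma \ref{lsec} gives the assertion.

So let $z=2x$ lie in this sector. Then $a>0$ and $|b|<\pi/2$. Since
$|\tan\arg x|=\coth a\cdot|\tan b|$, we even have $|b|<\pi/3$.

In case 2, lemma \ref{lval} gives $\theta_0+\theta_1\le2\pi/3$. By theorem
\ref{thB}, a zero with $a>0$ has $|b|\ge\pi/3$, and we are done.

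In case 1, let $v=(v_j)$ lie in the kernel of the matrix in \eqref{nf}. As
$v^*\Omega v$ is imaginary,
\[
\sum_j\re\,v_j^*A_jv_j\,=\,0\,.
\]
It is enough to show that each term is positive unless $v_j=0$.

If $D_j$ has cycle number at most $3$, we use \eqref{nr} with $|\alpha|\le\pi/6$:
\[
\re(x+iy\tan\alpha)\,=\,\sinh a\,\frac{\cos(b+\alpha)}{\cos\alpha}\,>\,0\,.
\]
Let $D_j$ be an end. The crossings of its neighbour face at most two regions of
$R_j$, and the total flow into the common circle is zero. So by lemma \ref{lint}
the rows of $\Omega$ belonging to $D_j$ form a matrix of rank at most $1$. Thus
$A_jv_j=\mu w$, for a \emph{real} vector $w$ and some $\mu\in\bC$. The matrix
$A_j$ is invertible, because $|t|\ne1$. We obtain
\[
\re\,v_j^*A_jv_j\,=\,|\mu|^2\,\re\,w^TA_j^{-1}w\,.
\]
In a real basis with $S_j=I$, the symmetric part of $A_j^{-1}$ is
$x\,(x^2I+y^2J_j^TJ_j)^{-1}$. It is diagonalized by a real orthogonal matrix.
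Since $y^2=1+x^2$, its eigenvalues have the form
\[
\frac x{x^2+\lm^2y^2}\,=\,\frac1{(1+\lm^2)\,x+\lm^2/x}\,,\qquad\lm\in\bR\,.
\]
These have positive real part, because $\re x>0$. So the term is positive unless
$\mu w=0$, that is, unless $v_j=0$.
\end{proof}

\subsection{Twisted diagrams and open cases}

Recall from \cite{St2} that a $\bar t_2'$ twist replaces a crossing by three
crossings of the same sign along reversely oriented strands. The diagrams of
given genus arise, up to flypes and crossing changes, from finitely many
generators by such twists. The following gives an explicit part of each such
series, with a bound that does not involve the genus.

\begin{corr}
Let $D$ be a connected alternating or positive diagram, whose summands have cycle
number at most $d$. Let $D'$ be obtained by at least $k$ twists at every crossing
of $D$, where
\[
2k+1\,\ge\,\sqrt3\,\cot(\pi/d)\,.
\]
Then both conclusions of theorem \ref{thC}, respectively that of theorem
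\ref{thD}, hold for $D'$. For $d\le6$, one twist at each crossing is enough.
\end{corr}

\begin{proof}
A twist adds to $\Gm_j$ a pair of opposite arcs parallel to a given one. So $J_j$
is unchanged, while $S_j$ is multiplied at least by $2k+1$. All summands of $D'$
then have $\tan(\theta/2)\le\cot(\pi/d)/(2k+1)\le1/\sqrt3$, and so
$\theta\le\pi/3$. This is all that the two proofs used about cycle number $3$.
\end{proof}

Neither method extends as it stands. Proposition \ref{pT} needs the Seifert form
to be symmetric on $H_-$. Lemma \ref{lsec} already fails to apply to $\Dl(-t)$ of
the $(2,4)$-torus link, which has cycle number $4$. In terms of cycle numbers,
the first cases left open are these.

\begin{question}
Is $\Dl$ log-concave for all alternating diagrams with $d_+=4$ and $d_-=3$? Does
the second case of theorem \ref{thD} hold without the bound $6$?
\end{question}

\end{document}
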